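\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\bG}{\mathbf G}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\tS}{\tilde S_n}
\newcommand{\Nb}{N_{\rm bo}}
\newcommand{\Np}{N_{\rm pa}}
\newcommand{\Nm}{N_{\rm mo}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Rapoport-Zink spaces between the extremal cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
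We study the dimension of the reduced locus of basic Rapoport-Zink spaces of EL type with Iwahori level structure. For every central simple algebra with unramified center and every signature, we determine its codimension up to an absolute constant factor. The answer is governed by the approximation of the slope by fractions of small denominator. In signature $(1,n-1)$, a family which contains the Lubin-Tate space and the Drinfeld space, we give an exact formula, both for this dimension and for the dimension of every closed Newton stratum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be a connected reductive group over a nonarchimedean local field $F$, let $\mu$ be a minuscule conjugacy class of cocharacters, and let $b$ represent the basic element of $B(\bG,\mu)$. This paper is about the dimension of
\[
X(\mu,b)=\{g\brI\in\bG(\breve F)/\brI\mid g^{-1}b\sigma(g)\in\brI\Adm(\mu)\brI\},
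\]
where $\brI$ is a $\sigma$-stable Iwahori subgroup. Up to perfection, the reduced loci of basic Rapoport-Zink spaces with Iwahori level structure are of this form. By uniformization \cite{RZ}, their dimension is also that of the basic locus of the corresponding Shimura varieties. We put
\[
\delta=\langle\mu,2\rho\rangle-\dim X(\mu,b).
\]
This is the codimension of the reduced locus in the special fiber.

At hyperspecial level, the dimension is given by a formula conjectured by Rapoport \cite{Ra} and proved in \cite{GHKR,Vi06,Ha,Zhu}. It never exceeds $\langle\mu,\rho\rangle$. At Iwahori level, G\"ortz, He and Rapoport \cite{GHR} determined the two extremes. For $\bG$ quasi-simple and $\mu$ non-central, the dimension is zero only in the (extended) Lubin-Tate case. If $\bG$ splits over $\breve F$, then $\delta=0$ exactly when the $\sigma$-centralizer $\mathbf J_b$ is quasi-split, as in the Drinfeld case. The first result was extended to non-basic $b$ in \cite{HNY}. He and Yu \cite{HY} found a formula for quasi-split groups and sufficiently regular $\mu$, see also \cite{Sa}. For minuscule $\mu$, the dimension is known for instance in the fully Hodge-Newton decomposable cases \cite{GHN} and in the Siegel case of even genus \cite{GY}.

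We determine what happens between the two extremes for the groups of EL type. As far as we know, this was open already for division algebras in signature $(1,n-1)$.

\smallskip

Let $\tilde F/F$ be a finite unramified extension, let $A$ be a central simple $\tilde F$-algebra of dimension $n^2$ and invariant $s/n$, and let $\bG=\Res_{\tilde F/F}A^\times$. Let $\omega^\vee_{r_1},\dots,\omega^\vee_{r_d}$ be the non-central components of $\mu$, where $d\ge1$ and $0<r_t<n$. Put
\[
j=r_1+\dots+r_d-s,\qquad \alpha=j/n,\qquad g=\gcd(n,j).
\]
Up to sign, $\alpha$ is the invariant of the algebra which defines $\mathbf J_b$. For $d=r_1=1$, the Lubin-Tate case is $s=0$ and the Drinfeld case is $s=1$.

For $0<r<n$, write $\bar r=\min(r,n-r)$ and set
\[
C_r(1)=0,\qquad C_r(2)=\bar r,\qquad C_r(h)=\min(h\bar r^2,\,n\bar r)\quad\text{for }h\ge3 .
\]

\begin{theorem}\label{Main1}
Let
\[
\Phi=\min_{h\ge1,\ e\in\BZ}\Big(\sum_{t=1}^dC_{r_t}(h)+n^2\Big|\alpha-\frac eh\Big|\Big).
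\]
Then $\Phi/60\le\delta\le\Phi$.
\end{theorem}

Note that $\Phi=0$ if and only if $\alpha\in\BZ$, which is the criterion of \cite{GHR} for these groups. In general, $\delta$ is small precisely when $\alpha$ is close to a fraction of small denominator. The rank of $\mathbf J_b$, which governs the formulas of Rapoport and of He and Yu, does not even determine the order of magnitude of $\delta$. The typical behavior is as follows.

\begin{corollary}\label{Main2}
Fix $r_1,\dots,r_d$ and $\eta>0$. There is a constant $K$ such that, for all large $n$,
\[
K^{-1}n^{2/3}\le\delta\le Kn^{2/3}
\]
for at least $(1-\eta)n$ of the $n$ possible invariants $s/n$.
\end{corollary}

Since $\langle\mu,2\rho\rangle$ grows linearly in $n$, most of these Rapoport-Zink spaces are close to the Drinfeld extreme. This is so even for prime $n$, where $\mathbf J_b$ is anisotropic modulo its center for all invariants but one.

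In signature $(1,n-1)$ we obtain an exact formula.

\begin{theorem}\label{Main3}
Assume that $r_1=\dots=r_d=1$. Then
\[
\dim X(\mu,b)=nd-\min\Big(\max(dh,\,dh'-m)+\frac{mm'+m+m'-g}2\Big).
\]
{\rm Here the minimum is over all pairs of fractions $e'/h'<\alpha\le e/h$ with $h,h'\ge1$ and $eh'-e'h=1$, and we put $m=h'j-e'n$ and $m'=en-hj$.}
\end{theorem}

These pairs can be read off from the continued fraction of $\alpha$. For $d=1$ and $n=11$, the formula gives
\[
\begin{array}{c|ccccccccccc}
s&0&1&2&3&4&5&6&7&8&9&10\\\hline
\dim X(\mu,b)&0&10&5&5&5&6&5&6&6&6&5
\end{array}
\]
For $d=1$, $n=101$ and $\alpha=39/101$, the minimum is attained at $5/13<\alpha<2/5$, and the dimension is $79$.

Theorem \ref{Main3} is deduced from a formula for all closed Newton strata. For a Newton polygon $P$, let $\CN_{\le P}$ be the set of elements of $\brI\Adm(\mu)\brI$ with Newton polygon at most $P$.

\begin{theorem}\label{Main4}
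Assume that $r_1=\dots=r_d=1$. For every Newton polygon $P$,
\[
\dim_{\brI}\CN_{\le P}=nd-\min_Q\big(k(Q)+\lambda(Q,P)\big).
\]
{\rm Here $Q$ runs over the concave lattice polygons from $(0,0)$ to $(n,j)$, and $\lambda(Q,P)$ is the number of lattice points strictly above $P$ and on or below $Q$. The integer $k(Q)$ is defined in \eqref{defk}.}
\end{theorem}

Let us indicate the limits of these results. We do not have an exact formula for arbitrary $r_t$, and we do not treat other Dynkin types. For a general parahoric level $K$ we only get the bound $\dim X(\mu,b)_K\le\langle\mu,2\rho\rangle-\Phi/60$, from the surjectivity of $X(\mu,b)\to X(\mu,b)_K$ \cite{He16a}. If $A$ is a division algebra, there is no other parahoric level.

\smallskip

The lower bounds for the dimension come from Kottwitz-Rapoport strata with several critical indices, in the sense of \cite{Dr,GHR}, and from the purity of the Newton stratification. Purity is used in a similar way in \cite{MV,HNY}.

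The upper bounds are the main point. We start from He's theorem which expresses dimensions through class polynomials \cite{He14}. We show that the degrees of these polynomials are controlled by traces on modules induced from Steinberg modules (Theorem \ref{key}). These traces are sums over colorings of a diagram on the torus, and the order of the colors is at our disposal. The proof of Theorem \ref{Main1} uses two different orders. The ingredients of this construction are known. The colorings are the states of the vertex model of quantum Schur-Weyl duality \cite{Ji}, and are closely related to the folded galleries of \cite{GHKR}. Diagrams on the torus are used for the cocenter and for conjugacy classes in affine type $A$ in \cite{MS,GG}.

\smallskip

The paper has two parts. In the first, Section \ref{s:prelim} collects the results that we quote, and Section \ref{s:color} proves the general upper bound. In the second, Section \ref{s:general} proves Theorem \ref{Main1} and Corollary \ref{Main2}, and Section \ref{s:exact} proves Theorems \ref{Main3} and \ref{Main4}.

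\smallskip

\noindent{\bf Notation:} We write $\breve F$ for the completed maximal unramified extension of $F$, $\sigma$ for its Frobenius, and $\pi$ for a uniformizer. For a real number $x$, we put $x_+=\max(x,0)$.

\part{Dimensions and traces}

\section{Preliminaries}\label{s:prelim}

\subsection{The Iwahori-Weyl group}
Let $\tS$ be the group of bijections $w\colon\BZ\to\BZ$ with $w(i+n)=w(i)+n$. It is generated by the simple reflections $s_i$, $i\in\BZ/n$, and the shift $\tau\colon i\mapsto i+1$. The length $\ell(w)$ is the number of inversions of $w$ modulo $n$, and its degree is $\frac1n\sum_{i=1}^n(w(i)-i)$. By \cite{KR},
\[
\Adm(\omega_r^\vee)=\{w\in\tS\mid \deg w=r,\ \ i\le w(i)\le i+n\text{ for all }i\}.
\]
Its maximal elements are translations. They have length $r(n-r)$ and fix the integers in $n-r$ residue classes.

The Iwahori-Weyl group of $\bG$ is $\tS^f$, where $f=[\tilde F:F]$, with
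\[
\sigma(w_1,\dots,w_f)=(w_2,\dots,w_f,\tau^{-s}w_1\tau^s).
\]
We may assume that the central components of $\mu$ are trivial. The corresponding entries of an admissible element are then equal to $1$, and we omit them. Thus $\Adm(\mu)=\prod_{t=1}^d\Adm(\omega^\vee_{r_t})$ and $\langle\mu,2\rho\rangle=\sum_tr_t(n-r_t)$.

\subsection{Polygons}
A \emph{vector} is a pair $c=(h,e)\in\BZ_{>0}\times\BZ$. Its height is $h$ and its slope is $e/h$. We put $(h,e)\wedge(h',e')=he'-h'e$.

A \emph{polygon} is a multiset $Q=\{c_1,\dots,c_R\}$ of primitive vectors $c_a=(h_a,e_a)$ with sum $(n,j)$. We draw it as a concave path from $(0,0)$ to $(n,j)$, and write $P\le Q$ if $P$ lies on or below $Q$. By Kottwitz's classification, polygons parametrize the $\sigma$-conjugacy classes in $\bG(\breve F)$ with the same Kottwitz invariant as $b$. We denote by $[Q]$ the class attached to $Q$. The basic class corresponds to the straight line $P_0$. Put
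\[
R(Q)=R,\qquad D(Q)=\sum_{a<a'}|c_a\wedge c_{a'}|,\qquad\lambda(Q)=\lambda(Q,P_0).
\]
If $\nu_1,\dots,\nu_n$ are the slopes of $Q$, counted with multiplicity, then $D(Q)=\sum_{i<i'}|\nu_i-\nu_{i'}|$. This is the value of $2\rho$ on the Newton point, and also twice the area between $P_0$ and $Q$. Pick's theorem gives
\begin{equation}\label{pick}
2\lambda(Q)=D(Q)+R(Q)-g .
\end{equation}

We say that $Q$ \emph{refines} $P$ if $Q$ can be divided into blocks whose sums are the vectors of $P$. This relation is transitive. It implies $Q\ge P$, and $R(Q)>R(P)$ unless $Q=P$.

\subsection{Diagrams}
We draw a word in the $s_i$ and $\tau^{\pm1}$, read from right to left, as $n$ strands running down the cylinder $\mathbb R/n\BZ\times[0,1]$, with one crossing for each letter $s_i$. Gluing top and bottom gives closed curves on a torus. Conversely, any system of downward closed curves in general position which meets each horizontal circle $n$ times defines such a word.

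Let $w$ be the product of the word. A cycle of $w$ on $\BZ/n$ of length $h$, on which $w^h(i)=i+en$, gives a curve with homology class $(h,e)$. Since $\tS=\BZ^n\rtimes S_n$, the conjugacy class $\CO$ of $w$ is determined by the multiset of these vectors. We denote their number by $\cyc(\CO)$. Writing each of them as $kc$ with $c$ primitive, and replacing it by $k$ copies of $c$, we obtain a polygon $Q_\CO$. (Only classes of degree $j$ will occur.)

The \emph{standard diagram} of $\CO$ is obtained as follows, comp.~\cite{GG}. For each vector $kc$, draw a narrow bundle of $k$ parallel closed geodesics of class $c$. Pinch any two neighbors in the bundle together at one point, forming a crossing. We call these $k-1$ crossings \emph{joints}. They turn the bundle into a single curve of class $kc$. Place the bundles in general position, with parallel bundles disjoint.

\begin{lemma}\label{length}
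The standard diagram is a reduced word for an element of minimal length in $\CO$. This length is $\ell(\CO)=D(Q_\CO)+R(Q_\CO)-\cyc(\CO)$.
\end{lemma}

\begin{proof}
The right hand side is the number of crossings of the standard diagram. No diagram for an element of $\CO$ has fewer. Indeed, curves of classes $c$ and $c'$ meet at least $|c\wedge c'|$ times. Furthermore, a curve of class $kc$ has at least $k-1$ double points, since smoothing them yields $k$ disjoint simple curves.
\end{proof}

\subsection{Class polynomials}
Let $\CH$ be the Hecke algebra of $\tS$ over $\BZ[v^{\pm1}]$, normalized by $T_{s_i}^2=zT_{s_i}+1$ with $z=v-v^{-1}$. By \cite{HN}, the elements of minimal length in a class $\CO$ define a single element $T_\CO$ of $\CH/[\CH,\CH]$, and the $T_\CO$ form a basis. For $w=(w_1,\dots,w_d)\in\Adm(\mu)$, write
\begin{equation}\label{classpol}
\mathbf T_w:=T_{w_1}\cdots T_{w_d}T_\tau^{-s}\equiv\sum_\CO f_{w,\CO}T_\CO\pmod{[\CH,\CH]}.
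\end{equation}
Then $f_{w,\CO}\in\BZ_{\ge0}[z]$.

The $f_{w,\CO}$ are the class polynomials of $w$ for $(\tS^f,\sigma)$. Indeed, the map $(w_1,\dots,w_f)\mapsto w_1\cdots w_f\tau^{-s}$ identifies $\sigma$-conjugacy classes with conjugacy classes and preserves their minimal lengths. The corresponding linear map on Hecke algebras takes $\sigma$-commutators to commutators.

We write $\dim_{\brI}$ for the dimension of subsets of $\bG(\breve F)$, normalized by $\dim_{\brI}\brI w\brI=\ell(w)$, cf.~\cite[\S2.5]{He16b}.

\begin{theorem}[{\cite[Thm.~6.1]{He14}, \cite[Thm.~2.23]{He16b}}]\label{dimdeg}
For every polygon $P$,
\[
\dim_{\brI}(\brI w\brI\cap[P])=\max_{\CO\colon Q_\CO=P}\tfrac12\big(\ell(w)+\ell(\CO)+\deg f_{w,\CO}\big).
\]
For $P=P_0$, this is the dimension of the affine Deligne-Lusztig variety $X_w(b)$.\qed
\end{theorem}

In particular, $\dim X(\mu,b)=\dim_{\brI}\CN_{\le P_0}$.

\subsection{Lattices and purity}
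By Theorem \ref{dimdeg}, all dimensions in question depend only on $n,s,r_1,\dots,r_d$. We therefore assume from now on that $F=\mathbb F_q((\pi))$ and $f=d$.

Let $\tS$ act on $\breve F^n$ by permuting basis vectors $\epsilon_i$, where $\epsilon_{i+n}=\pi\epsilon_i$. Let $\Lambda_i$ be the lattice spanned by the $\epsilon_{i'}$ with $i'\ge i$. We may identify $\bG(\breve F)$ with $\mathrm{GL}_n(\breve F)^d$ so that $\brI$ is the $d$-th power of the stabilizer of the chain $\Lambda_\bullet$, and so that the polygon of $(g_1,\dots,g_d)$ is the Newton polygon of
\[
\phi=g_1\cdots g_d\,\tau^{-s}\sigma^d .
\]

Let $w\in\Adm(\omega_r^\vee)$ and let $x\in\mathrm{GL}_n(\breve F)$ lie in the closure of its Iwahori double coset. Then $x\Lambda_i$ is a sublattice of $\Lambda_i$ of colength $r$, for every $i$. We call $i$ \emph{critical} for $w$ if $w(\BZ_{\ge i})=\BZ_{\ge i+r}$. In this case $x\Lambda_i=\Lambda_{i+r}$.

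We use the following purity theorem \cite[Thm.~1]{Vi13}. Consider a family of elements of the loop group of $\mathrm{GL}_n$ over an integral noetherian scheme $Z$, and a break point of its generic Newton polygon. Then the open locus where the Newton polygon passes through this point is affine over $Z$. In particular, the complement is empty or of pure codimension one.

\begin{proposition}\label{purity}
Let $w\in\Adm(\mu)$, and assume that the generic polygon on $\brI w\brI$ is at most $Q$. Then $\dim_{\brI}\CN_{\le P}\ge\ell(w)-\lambda(Q,P)$ for every polygon $P$.
\end{proposition}

\begin{proof}
On the closure of $\brI w\brI$, the polygon depends only on the matrix entries modulo a large power of $\pi$. Truncating, we obtain a family over an irreducible variety $Y$. It contains the point $y=(\tau^{r_1},\dots,\tau^{r_d})$, whose polygon is $P_0$.

Let $Z\subset Y$ be closed and irreducible, with $y\in Z$ and with generic polygon $Q_Z$. If $Q_Z\not\le P$, then some break point of $Q_Z$ lies strictly above $P$. By purity, $y$ lies on an irreducible divisor $Z'\subset Z$ whose generic polygon misses this point. Hence $\lambda(Q_{Z'},P)<\lambda(Q_Z,P)$. Starting from $Y$, we reach a subvariety with generic polygon at most $P$ after at most $\lambda(Q,P)$ steps.
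\end{proof}

\section{Colorings}\label{s:color}

\subsection{States}
Fix a polygon $Q$ and an \emph{arbitrary} ordering $c_1,\dots,c_R$ of its vectors. Given a diagram on the torus, we color the arcs between its crossings by $1,\dots,R$, in such a way that each crossing is of one of three kinds:
\begin{itemize}
\item \emph{monochrome}: all four arcs have the same color;
\item a \emph{passage}: each strand keeps its color, and the two colors are different;
\item a \emph{bounce}: the two arcs on the left have one color, and the two arcs on the right have a strictly larger color.
\end{itemize}
Thus, at a bounce, the color increases along the strand which moves to the right, and decreases along the strand which moves to the left.

The arcs of color $a$ form a $1$-cycle. We call the coloring a \emph{state} if this cycle has class $c_a$, for every $a$. We denote by $\Nm$, $\Np$, $\Nb$ the numbers of crossings of the three kinds.

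\begin{lemma}\label{trace}
There is a trace function $\Theta\colon\CH\to\BZ[v^{\pm1}]$ whose value on any product of the $T_{s_i}$ and $T_\tau^{\pm1}$ is
\[
\sum z^{\Nb}(-v^{-1})^{\Nm},
\]
the sum being over the states of the corresponding diagram.
\end{lemma}

\begin{proof}
Let $V$ be the free $\BZ[v^{\pm1},x_1^{\pm1},\dots,x_R^{\pm1}]$-module on the words $u=(u_i)_{i\in\BZ/n}$ in which each color $a$ occurs $h_a$ times. The group $\tS$ permutes these words by moving letters. Put $T_\tau u=(\prod_ix_{u_i})\,\tau u$ and
\[
T_{s_i}u=\begin{cases}
-v^{-1}u,&u_i=u_{i+1},\\
x_{u_i}x_{u_{i+1}}^{-1}\,s_iu,&u_i>u_{i+1},\\
x_{u_i}x_{u_{i+1}}^{-1}\,s_iu+zu,&u_i<u_{i+1}.
\end{cases}
\]
Clearly $T_\tau T_{s_i}T_\tau^{-1}=T_{s_{i+1}}$. Hence it suffices to check the quadratic and braid relations for $s_1,\dots,s_{n-1}$. For these, rescaling $u$ by $\prod_{i=1}^nx_{u_i}^i$ removes the variables $x_a$. What remains is the standard basis of the module of the finite Hecke algebra induced from the character $T_{s_i}\mapsto-v^{-1}$ of a parabolic subalgebra \cite{De}.

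So $V$ is an $\CH$-module. The exponent of $x_a$ records the total displacement of the color $a$. We take for $\Theta$ the coefficient of $\prod_ax_a^{ne_a}$ in the trace on $V$.
\end{proof}

\begin{lemma}\label{triangular}
Let $\CO$ be a conjugacy class.
\begin{enumerate}
\item If $\Theta(T_\CO)\ne0$, then $Q_\CO$ refines $Q$, and $\deg\Theta(T_\CO)\le R(Q)-\cyc(\CO)$.
\item If $Q_\CO=Q$, then $\Theta(T_\CO)$ is a positive integer multiple of $z^{R(Q)-\cyc(\CO)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a state of the standard diagram. We claim that every geodesic has constant color.

Where geodesics of different slopes cross, the one of larger slope moves to the right. Add up the colors at the points where the geodesics of largest slope meet a horizontal circle, and let the circle move down. The sum increases at each bounce with a geodesic of smaller slope, and does not change otherwise. Since it is periodic, there is no such bounce. By descending induction on the slope, there is no bounce between geodesics of different slopes.

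Hence the color of a geodesic can change only at a joint. The leftmost geodesic of a bundle contains at most one joint and is closed, so its color is constant. Then its neighbor does not change color at their common joint either, and it contains at most one further joint. Continuing to the right proves the claim.

It follows that $Q_\CO$ refines $Q$. Only joints can be bounces, so $\Nb\le R(Q_\CO)-\cyc(\CO)$. Suppose that $k_a>1$ geodesics have color $a$. They are not all parallel, because $c_a$ is primitive. Hence they meet each other in at least $k_a-1$ crossings, and these are monochrome. Therefore $\Nm\ge R(Q_\CO)-R(Q)$, and (1) follows.

If $Q_\CO=Q$, then all geodesics have different colors. So $\Nm=0$ and every joint is a bounce. Such states exist: assign the colors to geodesics of the right classes, increasing from left to right within each bundle. This proves (2).
\end{proof}

\subsection{The upper bound}
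By a \emph{diagram of} $w=(w_1,\dots,w_d)$ we mean the diagram of $w_1\cdots w_d\tau^{-s}$ obtained from any choice of reduced words for the $w_t$. It has $\ell(w)$ crossings.

\begin{theorem}\label{key}
Let $w\in\Adm(\mu)$ and let $P$ be a polygon with $\brI w\brI\cap[P]\neq\emptyset$. There is a refinement $Q$ of $P$ with the following property. For every ordering of $Q$, every diagram of $w$ has a state such that
\begin{equation}\label{key1}
\dim_{\brI}(\brI w\brI\cap[P])\le\Nb+\tfrac12\big(\Np+D(P)+R(P)-R(Q)\big).
\end{equation}
If $Q$ is ordered by increasing slope, this inequality reads
\begin{equation}\label{key2}
\dim_{\brI}(\brI w\brI\cap[P])\le\Nb+N_+-\lambda(Q,P),
\end{equation}
where $N_+$ is the number of passages at which the larger color moves to the right.
\end{theorem}

\begin{proof}
For a polygon $Q$, put
\[
\varepsilon(Q)=\max\{\deg f_{w,\CO}-\cyc(\CO)\mid Q_\CO=Q\}.
\]
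This is $-\infty$ for all but finitely many $Q$. By Lemma \ref{length} and Theorem \ref{dimdeg},
\begin{equation}\label{epsdim}
\dim_{\brI}(\brI w\brI\cap[P])=\tfrac12\big(\ell(w)+D(P)+R(P)+\varepsilon(P)\big).
\end{equation}
Among the refinements of $P$ at which $\varepsilon$ is largest, choose one, $Q$, with $R(Q)$ maximal. Then $\varepsilon(Q)\ge\varepsilon(P)$, and $\varepsilon(Q')<\varepsilon(Q)$ for every refinement $Q'\ne Q$ of $Q$.

Order $Q$ in any way and apply $\Theta$ to \eqref{classpol}. By Lemma \ref{triangular}(2), the terms with $Q_\CO=Q$ lie in $\BZ_{\ge0}[z]$, and their sum has degree $\varepsilon(Q)+R(Q)$. By Lemma \ref{triangular}(1), all other terms have smaller degree. Hence $\deg\Theta(\mathbf T_w)=\varepsilon(Q)+R(Q)$. By Lemma \ref{trace}, every diagram of $w$ has a state with
\[
\Nb-\Nm\ge\varepsilon(P)+R(Q).
\]
Since $\ell(w)=\Nb+\Np+\Nm$, inequality \eqref{key1} now follows from \eqref{epsdim}.

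Now let $Q$ be ordered by increasing slope, and let $a<a'$. The cycles of colors $a$ and $a'$ have intersection number $c_a\wedge c_{a'}\ge0$. At a bounce they only touch. Therefore
\begin{equation}\label{intersect}
c_a\wedge c_{a'}=\#\{\text{passages of $a'$ across $a$ to the right}\}-\#\{\text{passages of $a'$ across $a$ to the left}\}.
\end{equation}
Summing over all $a<a'$ gives $\Np+D(Q)=2N_+$. Together with \eqref{pick} and $\lambda(Q,P)=\lambda(Q)-\lambda(P)$, this turns \eqref{key1} into \eqref{key2}.
\end{proof}

\part{Dimension formulas}

\section{Arbitrary signature}\label{s:general}

In this section, we prove Theorem \ref{Main1} and Corollary \ref{Main2}. We put $C(h)=\sum_tC_{r_t}(h)$. This is a non-decreasing function of $h$.

\subsection{Preparations}
The first lemma bounds the loss of length caused by prescribing critical indices.

\begin{lemma}\label{critical}
Let $S\subset\BZ/n$ be non-empty, with at most $h$ elements. There is $w\in\Adm(\omega_r^\vee)$ such that all elements of $S$ are critical for $w$ and $\ell(w)\ge r(n-r)-C_r(h)$.
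\end{lemma}

\begin{proof}
Cut $\BZ$ into intervals whose initial points are the integers with class in $S$. We take $w=\tau^ry$, where $y$ permutes each interval. Then the elements of $S$ are critical, and $w$ is admissible if and only if $-r\le y(i)-i\le n-r$ for all $i$. Replacing $y$ by $y^{-1}$ exchanges $r$ and $n-r$, so we may assume $r\le n/2$. We call $r(n-r)-\ell(y)$ the \emph{loss}. It is trivially at most $nr$.

For $0\le k\le m$, let $y_{m,k}\in S_m$ be the permutation which moves $k+1,\dots,m$ down by $k$ and sends $1,\dots,k$ to $m,\dots,m-k+1$. Its length is $km-\binom{k+1}2$.

\smallskip

\noindent{\it Case (I): all intervals have at most $n-r$ elements.} Then $h\ge2$. On an interval with $m$ elements, take $y_{m,\min(m,r)}$. Its length is at least $rm-\binom{r+1}2$. So the loss is at most $h\binom{r+1}2-r^2$. This equals $r$ for $h=2$ and is always at most $hr^2$.

\smallskip

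\noindent{\it Case (II): some interval has $m=n-k$ elements, with $k<r$.} Move its last $m-r$ elements down by $r$. Move its first $r$ elements to the last $r$ places, permuted by $y_{r,k}^{-1}$. No element moves up by more than $m-r+k=n-r$, or down by more than $r$. The length of this permutation is $r(n-r)-\binom{k+1}2$. Reverse the remaining intervals, which have $k$ elements in total modulo $n$. The loss is $0$ if $\#S=1$, it is $k$ if $\#S=2$, and it is always at most $r^2$.
\end{proof}

The second lemma bounds the number of bounces. For an ordered polygon, put $H_k=h_1+\dots+h_k$, where $h_a=0$ for $a>R$.

\begin{lemma}\label{bounces}
Every $w\in\Adm(\omega_r^\vee)$ has a reduced word with the following property. In any state of a diagram which contains this word, the number $N$ of bounces within the word satisfies
\[
r(n-r)-N\ge\sum_{k=1}^{\bar r}H_k-\bar r^2\qquad\text{and}\qquad r(n-r)-N\ge\tfrac12(H_{\bar r}-\bar r).
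\]
\end{lemma}

\begin{proof}
We only use that each color $a$ occurs $h_a$ times on every horizontal circle. Turning the picture upside down preserves the three kinds of crossings and replaces $w$ by $w^{-1}$. Since $\tau^nw^{-1}\in\Adm(\omega^\vee_{n-r})$, we may assume $r=\bar r$.

Every $w\in\tS$ has a reduced word in which each strand makes all its moves to the left before it makes any move to the right. To see this, call $i$ a \emph{record} if $w(i)>w(i')$ for all $i'<i$. Any $i$ which maximizes $w(i)-i$ is a record. If $\ell(w)>0$, there is thus a record $i$ such that $i+1$ is not a record. Then $w(i)>w(i+1)$, and the strand starting at $i$ never moves to the left in a reduced word. We begin with the crossing $s_i$ and continue by induction with $ws_i$.

We take this word. The strand starting at $i$ begins with
\[
L_i=\#\{i'<i\mid w(i')>w(i)\}
\]
moves to the left, and every crossing occurs in exactly one of these initial segments. Since $w$ is admissible of degree $r$, there are exactly $r$ integers $i'<i$ with $w(i')\ge i$. Hence $L_i\le r$, with equality if $w(i)=i$. Let $u_i$ be the initial color of the strand. Along the initial segment, the color drops at each bounce and does not change otherwise. Therefore
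\begin{equation}\label{segments}
N\le\sum_{i=1}^n\min(L_i,u_i-1).
\end{equation}
The right hand side is at most $\sum_ah_a\min(r,a-1)=\sum_{k=1}^r(n-H_k)$. This gives the first inequality.

Let $\kappa=r(n-r)-\ell(w)$. Then $w$ is the product of a maximal element of $\Adm(\omega^\vee_r)$ and $\kappa$ reflections. So $w(i)\ne i$ for at most $r+2\kappa$ residue classes $i$. Hence at least $(H_r-r-2\kappa)_+$ classes satisfy $w(i)=i$ and $u_i\le r$, and for these $u_i-1<L_i$. By \eqref{segments},
\[
r(n-r)-N\ge\kappa+(H_r-r-2\kappa)_+\ge\tfrac12(H_r-r).\qedhere
\]
\end{proof}

\subsection{Proof of $\delta\le\Phi$}
Fix $h$ and $e$. Apply the factors of $\phi^h$ to $\Lambda_0$ one after the other. Each time a factor $g_t$ is applied to a lattice $\Lambda_i$, we require that $i$ be critical for $w_t$. This prescribes at most $h$ critical indices for each $w_t$. By Lemma \ref{critical}, there is $w\in\Adm(\mu)$ with $\ell(w)\ge\langle\mu,2\rho\rangle-C(h)$ such that
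\[
\pi^{-e}\phi^h\Lambda_0=\Lambda_{hj-en}
\]
on $\brI w\brI$. This lattice contains $\Lambda_0$ or is contained in it. Hence the slopes $\nu_i$ of the generic polygon $Q$ are all $\ge e/h$ or all $\le e/h$. Consequently,
\[
D(Q)=\sum_{i<i'}|\nu_i-\nu_{i'}|\le n\sum_i\Big|\nu_i-\frac eh\Big|=n^2\Big|\alpha-\frac eh\Big|.
\]
If $Q\ne P_0$, at least $R(Q)-1$ pairs of its vectors are not parallel, so $R(Q)-g\le D(Q)$. This also holds for $Q=P_0$. Thus $\lambda(Q)\le D(Q)$ by \eqref{pick}. Proposition \ref{purity} now gives $\delta\le C(h)+n^2|\alpha-e/h|$.\qed

\subsection{Proof of $\Phi\le60\,\delta$}
Choose $w\in\Adm(\mu)$ with $\dim X_w(b)=\dim X(\mu,b)$. Let $Q$ be the refinement of $P_0$ given by Theorem \ref{key}. Then $R(Q)\ge g$.

We first order $Q$ by increasing slope. Since $\Nb+N_+\le\ell(w)\le\langle\mu,2\rho\rangle$, inequality \eqref{key2} gives $\delta\ge\lambda(Q)\ge D(Q)/2$. By the triangle inequality, $2D(Q)\ge\sum_a|c_a\wedge(n,j)|$. Hence
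\begin{equation}\label{area}
\delta\ge\frac n4\sum_ah_a\Big|\alpha-\frac{e_a}{h_a}\Big|.
\end{equation}

We now order the same polygon by decreasing height, and use for each $w_t$ the reduced word of Lemma \ref{bounces}. By \eqref{key1}, there is a state with
\[
\dim X(\mu,b)\le\Nb+\tfrac12\Np\le\tfrac12\big(\Nb+\langle\mu,2\rho\rangle\big).
\]
If $N_t$ is the number of its bounces within $w_t$, this says that
\begin{equation}\label{loss}
2\delta\ge\sum_t\big(r_t(n-r_t)-N_t\big).
\end{equation}
Let $a_0$ be minimal with $H_{a_0}\ge7n/8$, and put $h=h_{a_0}$. Then $H_k\ge\min(hk,7n/8)$ for all $k$.

\smallskip

\emph{Claim: $r_t(n-r_t)-N_t\ge C_{r_t}(h)/14$ for every $t$.}

\smallskip

Write $r=\bar r_t$, so that $7n/8\ge7r/4$. For $h=1$ the claim is trivial. For $h=2$ we have $H_r\ge7r/4$, and the second inequality of Lemma \ref{bounces} gives the lower bound $3r/8$. For $h\ge3$, put $\Sigma=\sum_{k=1}^r\min(hk,7n/8)$. Then
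\[
\Sigma\ge\int_0^r\min\Big(3x,\frac{7r}4\Big)dx=\frac{119}{96}r^2\ge\frac65r^2,
\qquad
\Sigma\ge\frac r2\min\Big(hr,\frac{7n}8\Big)\ge\frac7{16}C_{r_t}(h).
\]
The first inequality of Lemma \ref{bounces} gives the lower bound $\Sigma-r^2\ge\Sigma/6\ge\frac7{96}C_{r_t}(h)$. This proves the claim.

By \eqref{loss} and the claim, $C(h)\le28\delta$. The vectors $c_a$ with $a\ge a_0$ have height at most $h$, and their total height exceeds $n/8$. By \eqref{area}, one of them satisfies $n^2|\alpha-e_a/h_a|\le32\delta$. For this vector,
\[
\Phi\le C(h_a)+n^2\Big|\alpha-\frac{e_a}{h_a}\Big|\le28\delta+32\delta .
\]
Theorem \ref{Main1} is proved.\qed

\subsection{Proof of Corollary \ref{Main2}}
Put
\[
\Psi=\min_{h\ge1,\ e\in\BZ}\Big(h+\frac nh\,|hj-en|\Big).
\]
In the definitions of $\Phi$ and $\Psi$ we may restrict to $h\le n$, because $(h,e)=(n,j)$ is allowed. For $h\le n$, the ratio of $1+C(h)$ and $h$ lies between two positive constants which depend only on the $r_t$. By Theorem \ref{Main1}, the same holds for the ratio of $1+\delta$ and $\Psi$. So it suffices to prove the assertion for $\Psi$, as $j$ runs through $\BZ/n$.

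For fixed $h$ and $M$, at most $2M$ classes $j$ satisfy $0<|hj-en|\le M$ for some $e$. Indeed, $hj-en$ is a multiple of $\gcd(h,n)$, and each value is attained by $\gcd(h,n)$ classes.

Let $T\ge2$. If $\Psi\le T$, then $|hj-en|\le T^2/n$ for some $h\le T$ and some $e$. If $hj=en$, then the denominator of $j/n$ is a divisor of $n$ which is at most $T$. So $\Psi\le T$ holds for at most $2T^3/n+Tn^{o(1)}$ classes, where $n^{o(1)}$ bounds the number of divisors of $n$.

By Dirichlet's theorem, there are always $h\le T/2$ and $e$ with $|hj-en|\le2n/T$. If $\Psi>T$, then $hj\neq en$ and $h<4n^2/T^2$. So $\Psi>T$ holds for at most $16n^3/T^3$ classes.

Taking $T=K^{-1}n^{2/3}$, resp.\ $T=Kn^{2/3}$, we find at most $18n/K^3+o(n)$ exceptional classes.\qed

\section{Signature $(1,n-1)$}\label{s:exact}

In this section, $r_1=\dots=r_d=1$. We prove Theorem \ref{Main4} and deduce Theorem \ref{Main3}.

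\subsection{Preparations}
The elements of $\Adm(\omega_1^\vee)$ are the $w_S$, where $S$ is a non-empty subset of $\BZ/n$. Here $w_S$ sends each integer with class in $S$ to the next such integer, and fixes the others. It has length $n-\#S$, and $S$ is its set of critical indices.

For a polygon $Q$ with slopes $\nu_i$ and a vector $c=(h,e)$, put
\[
\psi_Q(c)=\sum_a(c\wedge c_a)_+=\sum_{i=1}^n(h\nu_i-e)_+=\max_{(x,y)\in Q}(hy-ex).
\]
In the last expression, $(x,y)$ runs over the points of the path $Q$. It shows that $Q'\le Q$ as soon as $\psi_{Q'}(c)\le\psi_Q(c)$ for all vectors $c$ of $Q$. We define
\begin{equation}\label{defk}
k_Q(c)=hd-\psi_Q(c),\qquad k(Q)=\max\big(d,\,k_Q(c_1),\dots,k_Q(c_R)\big).
\end{equation}
Thus $k_Q(c_a)$ is the signed lattice distance from the point $(0,d)$ to the line through the edge $c_a$.

\subsection{The lower bound in Theorem \ref{Main4}}
Let $Q$ be a polygon and $k=k(Q)$. Apply the factors of a high power of $\phi$ to $\Lambda_0$ one after the other. The first $k$ times that a factor $g_t$ is applied to a lattice $\Lambda_i$, we require that $i$ be critical for $w_t$. Since $k\ge d$, this defines non-empty sets $S_1,\dots,S_d$, with at most $k$ elements in total. Let $w=(w_{S_1},\dots,w_{S_d})$. Then $\ell(w)\ge nd-k$.

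Let $Q'$ be the polygon of an element of $\brI w\brI$, and let $c=(h,e)$ be a vector of $Q$. By construction, $M=\pi^{-e}\phi^h\Lambda_0$ is a sublattice of colength $(hd-k)_+$ in some $\Lambda_i$. Mazur's inequality for $\pi^{-e}\phi^h$ gives
\[
\psi_{Q'}(c)\le\operatorname{length}\big(\Lambda_0/(\Lambda_0\cap M)\big).
\]
If $i\le0$, this length is at most $(hd-k)_+$. If $i\ge0$, then $M\subset\Lambda_0$ and the length is $hj-en$. Now $\psi_Q(c)\ge0$ and $\psi_Q(c)\ge hj-en$, and $\psi_Q(c)\ge hd-k$ by the choice of $k$. Hence $\psi_{Q'}(c)\le\psi_Q(c)$, and so $Q'\le Q$. Proposition \ref{purity} gives
\[
\dim_{\brI}\CN_{\le P}\ge nd-k(Q)-\lambda(Q,P).
\]

\subsection{The upper bound in Theorem \ref{Main4}}
Choose $w=(w_{S_1},\dots,w_{S_d})$ and $P'\le P$ such that $\brI w\brI\cap[P']$ has the same dimension as $\CN_{\le P}$. Let $Q$ be the refinement of $P'$ given by Theorem \ref{key}, ordered by increasing slope.

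We draw $w_S$ as a horizontal circle, directed to the right, which meets $n$ vertical segments, directed downwards. At the vertices outside $S$, the two lines cross. At the vertices in $S$, they turn: the strand from the left leaves downwards, and the strand from above leaves to the right. Since $S\neq\emptyset$, this picture is isotopic to the diagram of a reduced word for $w_S$. Stacking these pictures gives a diagram of $w$ with $nd$ vertices. Take a state of it which satisfies \eqref{key2} for $P'$.

For a vertex $x$, let $\hor(x)$ and $\ver(x)$ be the colors which leave $x$ horizontally and vertically. The crossings counted by $\Nb+N_+$ are exactly the crossings with $\hor(x)>\ver(x)$. Call all other vertices \emph{defective}, and let $K$ be their number. Since $\lambda(Q,P')\ge\lambda(Q,P)$, we obtain
\[
\dim_{\brI}\CN_{\le P}\le nd-K-\lambda(Q,P).
\]
It remains to prove that $K\ge k(Q)$. The vertices in the sets $S_t$ are defective, so $K\ge d$.

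Fix a color $a$. There are $h_ad$ vertices with $\ver(x)=a$. We divide them into three sets:
\begin{itemize}
\item $E_0$: those with $\hor(x)\le a$;
\item $E_1$: those where a color $>a$ enters and leaves horizontally;
\item $E_2$: those where $a$ enters horizontally and a color $>a$ leaves horizontally.
\end{itemize}
We also consider two sets of vertices with $\ver(x)>a$:
\begin{itemize}
\item $E_1'$: those where $a$ enters and leaves horizontally;
\item $E_2'$: those where a color $>a$ enters horizontally and a color $\le a$ leaves horizontally.
\end{itemize}
The sets $E_1$ and $E_1'$ consist of the passages of a larger color across $a$, to the right and to the left respectively. By \eqref{intersect},
\[
\#E_1-\#E_1'=\sum_{a'>a}c_a\wedge c_{a'}=\psi_Q(c_a).
\]
Along each horizontal circle, the color rises from $\le a$ to $>a$ exactly as often as it falls back. Hence $\#E_2\le\#E_2'$. The sets $E_0,E_1',E_2'$ are disjoint and consist of defective vertices. Therefore
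\[
k_Q(c_a)=h_ad-\psi_Q(c_a)=\#E_0+\#E_1'+\#E_2\le K .
\]
Theorem \ref{Main4} is proved.\qed

\subsection{Proof of Theorem \ref{Main3}}
By Theorem \ref{Main4}, we have to minimize $k(Q)+\lambda(Q)$. Among the minimizers, choose $Q$ with $\lambda(Q)$ smallest. Since $Q_1<Q$ implies $\lambda(Q_1)\le\lambda(Q)-1$, we know:
\begin{equation}\label{minimal}
\text{there is no polygon $Q_1<Q$ with $k(Q_1)\le k(Q)+1$.}
\end{equation}

\noindent{\it Step 1: if the vectors $c$ and $c'$ meet at a break point $p$ of $Q$, then $N:=|c\wedge c'|=1$.}

Suppose that $N>1$, and let $c$ precede $c'$. Let $Q_1$ be the concave hull of the lattice points other than $p$ on or below $Q$. It differs from $Q$ only between $p-c$ and $p+c'$. Let $p+u_0,\dots,p+u_l$ be the consecutive lattice points on this part, so that $u_0=-c$ and $u_l=c'$. The triangle with vertices $0,u_i,u_{i+1}$ contains no further lattice point. Hence $|u_i\wedge u_{i+1}|=1$, and in particular $l\ge2$.

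Write $Nu_i=-X_ic+Y_ic'$ with integers $X_i,Y_i\ge0$. A new vector has the form
\[
c''=u_{i+1}-u_i=\frac{\beta c+\beta'c'}N,\qquad\beta=X_i-X_{i+1},\quad\beta'=Y_{i+1}-Y_i .
\]
Its slope lies strictly between those of $c$ and $c'$, so $\beta,\beta'\ge1$. Since $l\ge2$, one of $Y_i$ and $X_{i+1}$ is positive. Therefore
\[
N=X_iY_{i+1}-X_{i+1}Y_i=\beta\beta'+\beta Y_i+\beta'X_{i+1}\ge\beta+\beta'.
\]
On the cone spanned by $c$ and $c'$, the maximum defining $\psi_Q$ is attained at $p$, so $k_Q$ is linear there. The new edge has lattice distance one from $p$. Hence
\[
k_{Q_1}(c'')=k_Q(c'')+1=\frac{\beta k_Q(c)+\beta'k_Q(c')}N+1\le k(Q)+1.
\]
The other edges of $Q_1$ lie on edges of $Q$. This contradicts \eqref{minimal}.

\smallskip

\noindent{\it Step 2: $Q$ has at most two slopes.}

Otherwise, let $c_-,c,c_+$ be vectors of $Q$ with three consecutive slopes. By Step 1, $c_-+c_+$ is a multiple of $c$. Let $Q_1<Q$ be obtained by replacing one copy of $c_-$ and one copy of $c_+$ by the corresponding number of copies of $c$. Then $\psi_{Q_1}(c)=\psi_Q(c)-1$, and $\psi_{Q_1}$ agrees with $\psi_Q$ on the other vectors of $Q$. This again contradicts \eqref{minimal}.

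\smallskip

So either $Q=P_0$, or $Q$ consists of copies of two vectors $c=(h,e)$ and $c'=(h',e')$ with $e'/h'<\alpha<e/h$ and $eh'-e'h=1$. Every such pair defines a polygon, in which $c$ and $c'$ have multiplicities $m=h'j-e'n$ and $m'=en-hj$. For this polygon, $\psi_Q(c)=0$ and $\psi_Q(c')=m$. By \eqref{defk} and \eqref{pick},
\[
k(Q)+\lambda(Q)=\max(dh,\,dh'-m)+\frac{mm'+m+m'-g}2 .
\]
Finally, the pairs with $e/h=\alpha$ account for $P_0$. For them, $m=g$ and $m'=0$. The right hand side is then at least $dh=k(P_0)$, with equality for the pair with $h'\le h$. Theorem \ref{Main3} is proved.\qed

\end{document}
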